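\documentclass{amsart}
\usepackage[a4paper, total={5.5in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\hofiber}{hofiber}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\imm}{\mathrm{imm}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sV}{\mathcal V}
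\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rT}{\widetilde T}
\newcommand{\hG}{\widehat G}

\begin{document}

\title{A Galois symmetry of punctured knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boavida de Brito and Horel on the
$p$-local vanishing of differentials in the Goodwillie--Weiss spectral sequence
for long knots, and of its application to Vassiliev invariants. We move the
pieces of a punctured knot by translations only. The resulting spaces are
covered by products of a real open set and a variety over $\QQ$, and this yields
the required Galois symmetry. The proof uses no operads, no
Grothendieck--Teichm\"uller group, and no additivity or delooping theorem.
\end{abstract}
\maketitle

For $d\geq 3$, let $K_d$ be the space of \emph{long knots} in $\RR^d$, that is,
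of smooth embeddings $\RR\to\RR^d$ that agree with the inclusion of the first
axis outside $(0,1)$. Put $K=K_3$. The purpose of this paper is to give a
simpler proof of the following theorem of Boavida de Brito and Horel \cite{BH},
and of the vanishing theorem behind it.

\begin{thma}
Let $p$ be a prime and $1\leq n\leq p+1$. The map
\[\pi_0K\to\pi_0T_{n+1}(K)\otimes\ZZ_{(p)}\]
given by the Goodwillie--Weiss tower is a universal additive invariant of degree
$\leq n$ over $\ZZ_{(p)}$. Its target is isomorphic, non-canonically, to
$\bigoplus_{s\leq n}\sA^I_s\otimes\ZZ_{(p)}$.
\end{thma}

Here $\sA^I_s$ is the abelian group generated by unitrivalent trees of degree
$s$, modulo the antisymmetry, $IHX$ and $STU^2$ relations, with $\sA_1^I=0$. Let
$\sV_n$ be the quotient of the monoid $\pi_0K$ in which two knots are identified
if no finite type invariant of degree $\leq n$ separates them. Universality
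means that the map of Theorem A induces an isomorphism from
$\sV_n\otimes\ZZ_{(p)}$.

\medskip
The Goodwillie--Weiss tower $\dots\to T_3(K_d)\to T_2(K_d)\simeq *$, recalled in
Section~\ref{sec:tower}, has a homotopy spectral sequence with
\[E^1_{-s,t}=\pi_{t-s}\hofiber\big(T_s(K_d)\to T_{s-1}(K_d)\big)
\qquad(t\geq s\geq 3)\]
and all other terms zero. For $d=3$, it is tied to finite type theory by the
following results. They are also inputs to \cite{BH}, and we use them only for
Theorem A.
\begin{enumerate}
\item[(K1)] $\sV_n$ is a finitely generated abelian group, $\sV_1=0$, and the
kernel of $\sV_n\to\sV_{n-1}$ is a quotient of $\sA^I_n$ \cite{Gusarov,CT}.
\item[(K2)] $G_n:=\pi_0T_{n+1}(K)$ is an abelian group. The map $\pi_0K\to G_n$
is additive and factors through $\sV_n$, and the layer of the tower gives an
exact sequence
\[0\to E^\infty_{-n-1,n+1}\to G_n\to G_{n-1}\to 0\]
\cite{BCKS,Kosanovic}. Moreover, $\pi_0K\to G_n$ is surjective \cite{Kosanovic}.
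\item[(K3)] $E^2_{-n-1,n+1}\cong\sA^I_n$, and this group is $\ZZ$ for $n=2$
\cite{Conant,Shi}.
\end{enumerate}
What remains is to control the higher differentials and the extensions. The main
theorem deals with the differentials, in every dimension.

\begin{thmb}
Let $d\geq 3$ and let $p$ be a prime. Suppose that $t<2p-2+(s-1)(d-2)$ and that
$(p-1)(d-2)$ does not divide $r-1$. Then
\[d^r:E^r_{-s,t}\otimes\ZZ_{(p)}\to E^r_{-s-r,t+r-1}\otimes\ZZ_{(p)}\]
is zero.
\end{thmb}

In \cite{BH}, this follows by a short weight argument from the existence of
symmetries of the $p$-completed tower, and the depth of the proof lies in their
construction. One starts with the action of Drinfel'd's
Grothendieck--Teichm\"uller group \cite{Drinfeld} on the completed little
$2$-disks operad, and with the surjectivity of its cyclotomic character. An
additivity theorem \cite{BWproduct} carries the action to the little $d$-disks
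operad \cite{BHformality}. Finally, the tower is delooped twice by spaces of
operad maps \cite{BW}, whose layers are given by a theorem of G\"oppl
\cite{Goppl}. A later construction of Galois actions by Boavida de Brito, Horel
and Kosanovi\'c \cite{BHK} uses logarithmic geometry, and again relies on
additivity in odd dimensions. The obstacle in both approaches is that doubling a
point of a configuration is not a map of algebraic varieties.

We avoid doubling points. Write $\RR^d=\RR^{d-2}\times\CC$, with the axis of the
knot in the real factor. Cut the axis into pieces and allow each piece to move
by a translation. Cutting a piece in two then repeats a translation vector,
which is a linear operation. Two pieces are disjoint exactly when their real
projections are disjoint \emph{or} their complex coordinates differ. So the
spaces of disjoint pieces are finite unions of products $W\times V(\CC)$, with
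$W$ a real open set and $V$ the complement of a rational hyperplane arrangement.
An automorphism of the field $\CC$ acts on the completions of these products,
hence on the completed tower. The only algebraic geometry needed is the
classical comparison theorem for \'etale cohomology.

\medskip
Several ingredients are borrowed. The Galois action on completed complex
varieties is that of Artin--Mazur and Sullivan \cite{AM,Sullivan}. The cover by
products is the one Wiltshire-Gordon \cite{WG} uses for configurations of points
in a product. Our translations are a more rigid version of the standard
embeddings of Arone and Turchin \cite{AT}. The weight argument of
Section~\ref{sec:main} and the idea of splitting extensions by weights come from
\cite{BH}, and the passage from collapse to universality is due to Kosanovi\'c
\cite{Kosanovic}. Our contribution is the direct construction of the symmetry of
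the tower. No result of \cite{BH} is assumed. In the last section we also
recover the homological theorem of that paper.

\section{Completion at a prime}\label{sec:completion}

Fix a prime $p$. Functors to spaces, and their natural transformations, are
understood in the homotopy coherent sense. A space is \emph{$p$-finite} if it
has finitely many components, each with finitely many non-trivial homotopy
groups, all of them finite $p$-groups. A \emph{pro-$p$ space} is a pro-object in
the $\infty$-category of $p$-finite spaces. Taking the homotopy limit is a
functor from pro-$p$ spaces to spaces. Its left adjoint is the completion
$Y\mapsto Y^\wedge$, and we write $L_pY$ for the homotopy limit of $Y^\wedge$.
We use the following standard facts \cite{Sullivan}, \cite[\S3]{DAG}.
\begin{enumerate}
\item[(P1)] Pro-$p$ spaces have all homotopy limits and colimits. Completion
preserves homotopy colimits and cohomology with coefficients in $\ZZ/p^j$.
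\item[(P2)] Equivalences of pro-$p$ spaces are detected by $H^*(-;\FF_p)$. In
particular, completion preserves finite products of spaces of finite type.
\item[(P3)] The homotopy sets of the homotopy limit of a pro-$p$ space are
naturally profinite. If $Y$ is simply connected of finite type, then
$\pi_*L_pY=\pi_*Y\otimes\ZZ_p$, with the $p$-adic topology.
\end{enumerate}
Note also that an additive map of finitely generated $\ZZ_p$-modules is
$p$-adically continuous, hence $\ZZ_p$-linear.

\begin{thm}[Artin--Mazur, Sullivan]\label{thm:AM}
The functor $V\mapsto V(\CC)^\wedge$ on smooth varieties over $\QQ$ has an
automorphism $\sigma$ with the following property. There is a unit $u\in\ZZ_p$,
reducing to a generator of $\FF_p^\times$, such that $\sigma$ acts on
$H^1(\CC^\times;\ZZ/p^j)$ as multiplication by $u$ for all $j$.
\end{thm}

\begin{proof}
By the comparison theorem, $V(\CC)^\wedge$ is naturally equivalent to the
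completed \'etale homotopy type of the scheme $V_\CC$; see
\cite[Theorem 12.9]{AM}, and \cite[Theorem 8.4]{Friedlander} or \cite{Carchedi}
for coherent naturality. An automorphism of the field $\CC$ acts on $V_\CC$,
naturally in $V$. By Kummer theory, its action on
$H^1(\CC^\times;\ZZ/p^j)=\Hom(\mu_{p^j},\ZZ/p^j)$ comes from its action on roots
of unity. Choose one that extends a generator of
$\mathrm{Gal}(\QQ(\mu_p)/\QQ)=\FF_p^\times$.
\end{proof}

We fix $\sigma$ and $u$ from now on. We also need the usual fact about open
covers.

\begin{lem}[{\cite[Theorem A.3.1]{HA}}]\label{lem:cover}
Let $q\mapsto Y_q$ be an order-preserving map from a poset $Q$ to the open
subsets of a space $Y$. If the poset $\{q: y\in Y_q\}$ is contractible for every
$y\in Y$, then $\hocolim_QY_q\to Y$ is a weak equivalence.
\end{lem}

\section{A Galois action on mixed spaces}

\begin{defn}
A \emph{mixed space} is a subset of some $\RR^a\times\CC^b$ of the form
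\[Y=(\RR^a\times\CC^b)\smallsetminus\bigcup_{i=1}^N C_i\times Z_i,\]
where each $C_i$ is closed and each $Z_i$ is a linear subspace defined over
$\QQ$. A \emph{morphism} $Y\to Y'$ is a pair of linear maps
$f:\RR^a\to\RR^{a'}$ and $g:\CC^b\to\CC^{b'}$, with $g$ defined over $\QQ$, such
that $f\times g$ takes $Y$ into $Y'$. A \emph{box} is a non-empty mixed space
$W\times V(\CC)$, where $W\subset\RR^a$ is open and $V$ is the complement of
finitely many linear subspaces in affine $b$-space over $\QQ$.
\end{defn}

By (P1), the completion of a box is $W\otimes V(\CC)^\wedge$, the homotopy
colimit of the constant diagram on $W$ with value $V(\CC)^\wedge$. Thus
$\mathrm{id}\otimes\sigma$ is an automorphism of the completion functor on the
category $\sB$ of boxes.

\begin{prop}\label{prop:mixed}
This automorphism extends to an automorphism $\sigma$ of the functor
$Y\mapsto Y^\wedge$ on all mixed spaces.
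\end{prop}

\begin{proof}
For $S\subset\{1,\dots,N\}$, consider the open subset
\[B_S=\Big(\RR^a\smallsetminus\bigcup_{i\in S}C_i\Big)\times
\Big(\CC^b\smallsetminus\bigcup_{i\notin S}Z_i\Big)\]
of $Y$. The non-empty intersections of these sets form a finite poset $Q$ of
boxes. If a non-empty product $A\times A'$ lies in $Y$, then for each $i$ either
$A$ misses $C_i$ or $A'$ misses $Z_i$. So $A\times A'$ lies in some $B_S$, and
therefore in a least element of $Q$.

Applied to points, this gives $\hocolim_{B\in Q}B\simeq Y$ by
Lemma~\ref{lem:cover}. Applied to images of morphisms from boxes, it shows that
$Q$ is homotopy cofinal in the category $\sB/Y$ of boxes over $Y$. By (P1),
\[Y^\wedge\simeq\hocolim_{B\in\sB/Y}B^\wedge .\]
In other words, completion of mixed spaces is the homotopy left Kan extension of
its restriction to $\sB$. Every automorphism of the restriction therefore
extends.
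\end{proof}

\begin{lem}\label{lem:degree}
Let $C\subset\RR^{d-2}$ be a compact segment and let
$D=(\RR^{d-2}\times\CC)\smallsetminus(C\times 0)$. Then $\sigma$ acts on
$H^{d-1}(D;\ZZ/p^j)$ as multiplication by $u$.
\end{lem}

\begin{proof}
Put $W=\RR^{d-2}\smallsetminus C\simeq S^{d-3}$. The boxes $W\times\CC$ and
$\RR^{d-2}\times\CC^\times$ cover $D$ and have no cohomology in degree $d-1$.
The Mayer--Vietoris sequence gives a $\sigma$-equivariant surjection
\[H^{d-3}(W)\otimes H^1(\CC^\times)=H^{d-2}(W\times\CC^\times)\to H^{d-1}(D),\]
and $\sigma$ acts on the source by $u$.
\end{proof}

\section{The Goodwillie--Weiss tower and its completion}\label{sec:tower}

\subsection{Generalities about towers}
Fix a bounded open interval $J$, say $(0,1)$. Let $\sO$ be the poset of subsets
$U\subset\RR$ that contain $\RR\smallsetminus J$ and have the form
\[U=I_0\sqcup I_1\sqcup\dots\sqcup I_k\sqcup I_{k+1}\qquad(k\geq 0).\]
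Here $I_0$ and $I_{k+1}$ are closed rays, and the \emph{pieces} $I_1<\dots<I_k$
are compact intervals of positive length. Let $\sO_n$ be the subposet where
$k\leq n$. The \emph{gaps} of $U$ are the components of $\RR\smallsetminus U$.
They form an ordered set $\gamma(U)\cong[k]$, and this defines a functor
$\gamma:\sO^\op\to\Delta$. Deleting a piece gives a codegeneracy.

Let $F$ be a functor from $\sO^\op$ to based spaces. Assume that $F$ is
\emph{isotopy invariant}: it takes inclusions that are bijective on gaps to
equivalences. Put
\[T_nF=\holim_{U\in\sO_n^\op}F(U),\qquad \rT_nF=\hofiber(T_nF\to T_2F).\]
The next proposition is well known; see \cite[\S2]{Shi} and
\cite[Theorem 3.9]{Weiss}. We include a proof because those references use open
intervals.

\begin{prop}\label{prop:tot}
There is a cosimplicial space $F^\bullet$, natural in $F$, with
$F\simeq F^\bullet\circ\gamma$ and $T_nF\simeq\Tot_nF^\bullet$. Given finitely
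many open intervals in $J$, the space $T_nF$ can be computed using only those
$U\in\sO_n$ that contain none of them.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:cover} twice. Each time, the indices of the open sets
containing a given point form a downward directed poset.

Let $F^\bullet$ be the homotopy right Kan extension of $F$ along $\gamma$. Thus
$F^k$ is the homotopy limit of $F$ over the sets $U$ with a list of gaps
$g_0\leq\dots\leq g_k$. Given such a list, the sets $U'$ with exactly $k+1$ gaps
$g'_i\subset g_i$ form a contractible poset: cover the convex set
$\{x_0<\dots<x_k: x_i\in g_i\}$ by the products $\prod g'_i$. So $F^k$ can be
computed over the sets with exactly $k+1$ gaps. These form a contractible poset
(take $g_i=J$) on which $F$ is locally constant. Hence
$F^\bullet\circ\gamma\simeq F$.

A map $\gamma(U)\to[k]$ amounts to a list $c_1\leq\dots\leq c_k$ of components
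of $U$. For $k\leq n$, the sets $U\in\sO_n$ with such a list form a contractible
poset, with or without the restriction in the statement: cover
$\{x_1\leq\dots\leq x_k\}\subset\RR^k$ by the convex subsets on which each $x_i$
is interior to $c_i$. So in both cases $\gamma$ is homotopy initial as a functor
to $\Delta_{\leq n}$.
\end{proof}

Take $F^\bullet$ to be Reedy fibrant, and let $N^s$ be the fiber of its matching
map $F^s\to M^s$. The fiber of $T_sF\to T_{s-1}F$ is $\Omega^sN^s$, and
$\pi_tN^s\subset\pi_tF^s$ is the intersection of the kernels of the
codegeneracies \cite[X.6.3]{BK}. For $s\geq3$, the tower $\rT F$ has the same
layers. The following lemma lets us work with $\pi_0$ without delooping.

\begin{lem}\label{lem:fringe}
If $s\geq2$ and $F^s$ is simply connected, then $\pi_1T_{s-1}F$ acts on
$\pi_0\Omega^sN^s=\pi_sN^s$ by translations. In particular, the boundary map is
a homomorphism.
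\end{lem}

\begin{proof}
A point of $\Tot_{s-1}F^\bullet$ determines a map $\Delta^s\to M^s$ and a lift
to $F^s$ on $\partial\Delta^s$. The fiber over this point is the space of
extensions of the lift to $\Delta^s$. If it is non-empty, its components form a
torsor under $\pi_s$ of the fiber of $F^s\to M^s$, based at the image of the
first vertex. These groups form a local system on $F^s$, which is constant by
assumption. So the monodromy commutes with translations, and is itself a
translation.
\end{proof}

When $F$ has simply connected values, all boundary maps of $\rT F$ are thus
homomorphisms. The usual construction \cite[IX.4]{BK} then gives a natural
spectral sequence of abelian groups, with $E^1_{-s,t}(F)=\pi_tN^s$ for
$t\geq s\geq3$ and all other terms zero. By the lemma, $E^\infty_{-s,s}(F)$ is
the fiber of $\pi_0\rT_sF\to\pi_0\rT_{s-1}F$ over the base point.

\subsection{The tower for long knots}
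Regard $\RR$ as the first axis of $\RR^d=\RR^{d-2}\times\CC$. It lies in the
real factor because $d\geq3$. For $U\in\sO$, let $\emb(U)$ be the space of
smooth embeddings $U\to\RR^d$ that are standard outside $J$ and send $U\cap J$
into the slab $J\times\RR^{d-1}$. The same definition for $U=\RR$ gives a model
for $K_d$. The Goodwillie--Weiss tower is $T_n(K_d)=T_n\emb$, and $K_d$ maps to
it by restriction.

\begin{defn}
Let $X(U)\subset\emb(U)$ be the subspace of embeddings that restrict to a
translation on every component of $U$.
\end{defn}

Write $v_i=(w_i,z_i)\in\RR^{d-2}\times\CC$ for the translation vector of $I_i$,
so that $v_0=v_{k+1}=0$. Then $X(U)$ is the complement in
$\RR^{(d-2)k}\times\CC^k$ of the closed sets
\begin{align*}
&\{w: w_i-w_j\in I_j-I_i\}\times\{z: z_i=z_j\} &&(0\leq i<j\leq k+1),\\
&\{w: I_i+w_i\not\subset J\times\RR^{d-3}\}\times\CC^k &&(1\leq i\leq k).
\end{align*}
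Restriction to a smaller set $U'$ repeats some vectors, drops others and inserts
zeros. Hence \emph{$X$ is a functor to mixed spaces}, based at $v=0$.

\begin{lem}\label{lem:conf}
Evaluation at one point of each piece is a homotopy equivalence from $X(U)$ to
the ordered configuration space $\Conf_k(\RR^d)$. In particular, $X$ is isotopy
invariant, and its values are simply connected of finite type.
\end{lem}

\begin{proof}
Let $P$ be the slab with the two rays removed. It is open and star-shaped, so
$\Conf_k(P)\to\Conf_k(\RR^d)$ is an equivalence. Evaluation identifies $X(U)$
with an open subset of $\Conf_k(P)$.

Given $x\in\Conf_k(P)$, consider the ways of changing the first coordinates of
its points so as to obtain an element of $X(U)$, while keeping the order of the
points on each line parallel to the axis. The admissible new coordinates form a
convex subset of $\RR^k$. It is non-empty, since the total length of the pieces
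is less than the distance between the rays. A choice admissible for $x$ is
admissible for all nearby configurations. A partition of unity therefore gives a
continuous choice $\rho:\Conf_k(P)\to X(U)$. The straight path from $x$ to
$\rho(x)$ stays in $\Conf_k(P)$, and stays in $X(U)$ if $x\in X(U)$. So $\rho$
is a homotopy inverse to the inclusion.
\end{proof}

\begin{prop}\label{prop:model}
The maps $\rT_nX\to\rT_n\emb\to T_n(K_d)$ are equivalences for $n\geq2$.
\end{prop}

\begin{proof}
Let $\imm(U)$ be the space of maps $U\to S^{d-1}$ equal to the first basis
vector outside $J$; this is the usual model for immersions. Shrinking the pieces
gives $\emb(U)\simeq\Conf_k(\RR^d)\times(S^{d-1})^k$ and
$\imm(U)\simeq(S^{d-1})^k$. The unit tangent vector is constant on $X(U)$, so by
Lemma~\ref{lem:conf} we have a natural homotopy fiber sequence
\begin{equation}\label{eq:fiber}
X(U)\to\emb(U)\to\imm(U).
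\end{equation}
The tower $T_n\imm$ is constant, with value $\Omega S^{d-1}$, for $n\geq1$.
Hence $\rT_n\imm\simeq *$ and the first map is an equivalence. The second is an
equivalence because $T_2(K_d)$ is contractible. To recall why, its two layers
are $\Omega S^{d-1}$ and $\Omega^2\Conf_2(\RR^d)$. The boundary map between
their homotopy groups is an isomorphism, since cutting a short piece in two
turns its tangent direction into the direction between the halves.
\end{proof}

Thus $E^r(X)$ is the spectral sequence $E^r$ of the introduction. By
Proposition~\ref{prop:mixed}, $\sigma$ is a based automorphism of the functor
$L_pX$, so it acts on $E^r(L_pX)$.

\begin{prop}\label{prop:action}
There is an isomorphism of spectral sequences
$E^r(L_pX)\cong E^r\otimes\ZZ_p$. For every $U$, the automorphism $\sigma$ acts
on $\pi_{d-1}L_pX(U)$ as multiplication by $u$.
\end{prop}

\begin{proof}
The map $X\to L_pX$ gives the isomorphism for $r=1$, by (P3) and the flatness of
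$\ZZ_p$. The differentials of $E^r(L_pX)$ are additive, hence $\ZZ_p$-linear, so
flatness gives the isomorphism on all pages by induction.

The group $H^{d-1}(\Conf_k(\RR^d))$ is generated by classes pulled back along
the difference maps $x\mapsto x_i-x_j$ \cite{Cohen}. On $X(U)$ these correspond
to the morphisms of mixed spaces
\[X(U)\to\RR^d\smallsetminus(I_j-I_i),\qquad v\mapsto v_i-v_j
\qquad(1\leq i<j\leq k).\]
By Lemma~\ref{lem:degree}, $\sigma$ acts by $u$ on $H^{d-1}(X(U);\ZZ/p^m)$ for
all $m$. By the Hurewicz theorem, these cohomology groups separate the elements
of $\pi_{d-1}X(U)\otimes\ZZ_p$.
\end{proof}

\section{Main theorem}\label{sec:main}

We now compute the action of $\sigma$ in the range of Theorem B, following the
method of \cite{BH}. Two classical theorems are needed.

Hilton's theorem \cite{Hilton} says that $\pi_t$ of a finite wedge of copies of
$S^{d-1}$ is the direct sum of the groups $\pi_tS^{|w|(d-2)+1}$. Here $w$ runs
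through the basic Whitehead products of the inclusions of the spheres, $|w|$ is
the length of $w$, and the summand is embedded by composition with $w$.

Serre's theorem \cite{Serre} says that for $m\geq3$ and $t<m+2p-3$, the module
$\pi_tS^m\otimes\ZZ_{(p)}$ is zero, with two exceptions. For $t=m$ it is
generated by the identity $\iota$. For $m$ even and $t=2m-1$ it is generated by
$[\iota,\iota]$.

\begin{prop}\label{prop:weights}
Let $t<2p-2+(s-1)(d-2)$. If $t=n(d-2)+1$ for an integer $n$, then $\sigma$ acts
on $E^r_{-s,t}\otimes\ZZ_p$ as multiplication by $u^n$. Otherwise this module is
zero.
\end{prop}

\begin{proof}
Both assertions pass to subquotients, so we may take $r=1$ and $t\geq s\geq3$.
The group $E^1_{-s,t}$ consists of the classes in $\pi_t\Conf_s(\RR^d)$ that
vanish when any one point is forgotten. Forgetting the last point is a fibration
with a section, whose fiber is a wedge of $s-1$ copies of $S^{d-1}$. On such
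fibers, forgetting the $i$-th point collapses the $i$-th sphere. In Hilton's
decomposition, this is the projection onto the summands whose word omits the
$i$-th letter. Hence
\[E^1_{-s,t}=\bigoplus_w\pi_tS^{|w|(d-2)+1},\]
the sum being over the basic products that involve all $s-1$ letters.

Each of these spheres has dimension $m\geq(s-1)(d-2)+1\geq3$, so $t<m+2p-3$. By
Serre's theorem, $E^1_{-s,t}\otimes\ZZ_p$ is spanned by classes of the form $w$
or $[w,w]$. These are iterated Whitehead products of elements of
$\pi_{d-1}L_pX^s$. A product with $n$ factors has degree $n(d-2)+1$, and
$\sigma$ multiplies it by $u^n$ by Proposition~\ref{prop:action}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Since $d\geq3$, the target $(-s-r,t+r-1)$ also lies in the range of
Proposition~\ref{prop:weights}. We may assume that neither the source nor the
target vanishes over $\ZZ_p$. Then $t=n(d-2)+1$ and $r-1=m(d-2)$ for some
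integers $n$ and $m$. As $\sigma$ commutes with $d^r$, we get
\[(u^{n+m}-u^n)\,d^r=0 .\]
By hypothesis $p-1$ does not divide $m$, so $u^{n+m}-u^n$ is a unit. Thus
$d^r\otimes\ZZ_p=0$. The theorem follows because $\ZZ_p$ is faithfully flat over
$\ZZ_{(p)}$.
\end{proof}

The same proof applies to the spectral sequence of any truncation of the tower.

\section{Some consequences}

In this section and the next, $d=3$.

\begin{cor}\label{cor:diagonal}
For $n\leq p+1$, we have
$E^\infty_{-n-1,n+1}\otimes\ZZ_{(p)}\cong\sA^I_n\otimes\ZZ_{(p)}$.
\end{cor}

\begin{proof}
No differential leaves this term. A differential $d^r$ with $r\geq2$ that enters
it from a non-zero term starts at $(-s,s+1)$, where $s=n+1-r\geq3$. Then
$1\leq r-1\leq p-2$. In particular $p\geq3$, so $s+1<2p-2+(s-1)$ and Theorem B
applies. Now use (K3).
\end{proof}

To split the extensions, we need $\sigma$ to respect the sum of knots. Put
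$\hG_n=\pi_0\rT_{n+1}L_pX$, and recall that $G_n=\pi_0\rT_{n+1}X$ by
Proposition~\ref{prop:model}.

\begin{lem}\label{lem:monoid}
The sets $\hG_n$ form a tower of profinite monoids on which $\sigma$ acts by
automorphisms, and the maps $G_n\to\hG_n$ are homomorphisms.
\end{lem}

\begin{proof}
We let the interval $J$ vary and display it in the notation. Let
$J_1<\dots<J_m$ be disjoint open intervals in $J$. If $U\in\sO_n(J)$ contains
none of them, then $U_i=U\cup(\RR\smallsetminus J_i)$ belongs to $\sO_n(J_i)$.
Given $f_i\in\emb_{J_i}(U_i)$, consider the map on $U$ that equals $f_i$ on
$U\cap J_i$ and is standard elsewhere. It is an embedding, because the slabs are
disjoint. On translations, this construction is a morphism of mixed spaces
$\prod X_{J_i}(U_i)\to X_J(U)$. By Proposition~\ref{prop:tot} and (P2), we
obtain maps
\begin{equation}\label{eq:stack}
\rT_nF_{J_1}\times\dots\times\rT_nF_{J_m}\to\rT_nF_J
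\end{equation}
for $F=\emb$, $X$ and $L_pX$. They commute with the maps between these three
functors, with the maps of the tower, and with $\sigma$. They are also
compatible with nesting of intervals, as one sees by using only the sets $U$
that contain none of the intervals involved.

For $m=1$, the map \eqref{eq:stack} is an equivalence. Indeed, restriction from
$\sO_n(J)$ to $\sO_n(J_1)$ does not change the target, by
Proposition~\ref{prop:tot}. After this restriction, the map is induced by the
equivalences $F_{J_1}(U)\to F_J(U)$. So $\pi_0\rT_nF_J$ is independent of $J$,
and the case $m=2$ makes it a monoid.

For $F=\emb$, the map from $\pi_0K$ takes concatenation to this product. As that
map is surjective, the product is the group law of (K2). For $F=L_pX$, all the
homotopy limits can be formed in pro-$p$ spaces, so the monoids are profinite by
(P3).
\end{proof}

\begin{prop}\label{prop:group}
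The monoid $\hG_n$ is an abelian pro-$p$ group, and $G_n\otimes\ZZ_p\to\hG_n$ is
an isomorphism.
\end{prop}

\begin{proof}
We use induction, starting from $\hG_1=0$. Let $\Gamma$ be the closure of the
image of $G_n$ in $\hG_n$. By compactness, $\Gamma$ is an abelian group and maps
onto $\hG_{n-1}$. The fiber of $\hG_n\to\hG_{n-1}$ over the identity is the
image of $E^1_{-n-1,n+1}\otimes\ZZ_p$. Since $E^1_{-n-1,n+1}$ is dense in this
module, the fiber lies in $\Gamma$ and the map onto it is additive.

Any element of $\hG_n$ can be moved into this fiber by multiplication with an
element of $\Gamma$. Hence $\hG_n=\Gamma$, and we have an exact sequence
\[0\to E^\infty_{-n-1,n+1}\otimes\ZZ_p\to\hG_n\to\hG_{n-1}\to0 .\]
So $\hG_n$ is a pro-$p$ group. Compare with (K2) and apply the five lemma.
\end{proof}

\begin{cor}\label{cor:split}
For $n\leq p+1$, we have
$G_n\otimes\ZZ_{(p)}\cong\bigoplus_{s\leq n}\sA^I_s\otimes\ZZ_{(p)}$.
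\end{cor}

\begin{proof}
We may assume $n\geq2$. By the structure theorem, a finitely generated
$\ZZ_{(p)}$-module is determined by its tensor product with $\ZZ_p$, so it is
enough to decompose $\hG_n$. Its quotient
$\hG_2\cong\sA^I_2\otimes\ZZ_p\cong\ZZ_p$ is free and splits off.

The kernel $M$ of $\hG_n\to\hG_2$ has a $\sigma$-stable filtration with
quotients $\sA^I_s\otimes\ZZ_p$ for $3\leq s\leq n$, by
Corollary~\ref{cor:diagonal}. On the $s$-th quotient $\sigma$ acts by $u^s$, by
Proposition~\ref{prop:weights}. Hence $\prod_{s=3}^n(\sigma-u^s)$ annihilates
$M$. There are at most $p-1$ exponents, and they are consecutive, so the $u^s$
are distinct modulo $p$. By the Chinese remainder theorem, $M$ is the direct sum
of the eigenspaces of $\sigma$, and these are isomorphic to the quotients of the
filtration.
\end{proof}

\section{Universality}

\begin{proof}[Proof of Theorem A]
The second assertion is Corollary~\ref{cor:split}. For the first, tensor all
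groups with $\ZZ_{(p)}$. We show by induction that the surjection
$\sV_n\to G_n$ of (K2) is an isomorphism. For $n=1$ both groups are zero.

Suppose that $\sV_{n-1}\to G_{n-1}$ is an isomorphism. Then the kernel $\Phi_n$
of $\sV_n\to\sV_{n-1}$ maps onto the kernel of $G_n\to G_{n-1}$. By (K1), (K2)
and Corollary~\ref{cor:diagonal}, we have surjections
\[\sA^I_n\to\Phi_n\to E^\infty_{-n-1,n+1}\cong\sA^I_n .\]
A surjective endomorphism of a finitely generated module is bijective, so both
maps are isomorphisms. The five lemma completes the induction.
\end{proof}

\section{The homology spectral sequence}

By \eqref{eq:fiber}, $X^\bullet$ is the cosimplicial model for long knots modulo
immersions \cite{Sinha}. Its homology spectral sequence is the subject of
\cite[Theorem D]{BH}, which we recover from the same symmetry.

\begin{thm}
In the homology spectral sequence of $X^\bullet$ with coefficients in
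$\ZZ_{(p)}$ or $\ZZ_p$, the differential $d^r$ vanishes unless $(p-1)(d-1)$
divides $r-1$.
\end{thm}

\begin{proof}
It suffices to treat $\ZZ_p$. The automorphism $\sigma$ acts on
\[C^*(X^\bullet;\ZZ_p)\simeq\holim_jC^*\big((X^\bullet)^\wedge;\ZZ/p^j\big),\]
hence on its levelwise derived dual $C_*(X^\bullet;\ZZ_p)$, and so on the
spectral sequence. The cohomology of $\Conf_s(\RR^d)$ is free, and is generated
as a ring in degree $d-1$ \cite{Cohen}. In that degree $\sigma$ acts by $u$, by
the proof of Proposition~\ref{prop:action}. So the only non-zero rows are
$t=n(d-1)$, and $\sigma$ acts on such a row by $u^n$. Since $d^r$ raises $t$ by
$r-1$, we conclude as in the proof of Theorem B.
\end{proof}

\end{document}
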